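\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[width=40em]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dimqa}{\dim_{\mathrm{qA}}}
\newcommand{\udim}{\overline{\dim}_{\mathrm{loc}}\,}

\begin{document}
\title[Quasi-doubling of self-similar measures: short proofs]{Short proofs of the quasi-doubling theorems for self-similar measures with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hare, Hare and Troscheit proved two theorems about self-similar measures supported on an interval and satisfying the asymptotic gap weak separation condition. The quasi-Assouad dimension of such a measure is finite exactly when the measure is quasi-doubling, and for generalized regular measures it is the largest upper local dimension.

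We give short, self-contained proofs of both. The first follows by applying one elementary estimate twice, at the centre of a ball and at a nearby left endpoint of a cylinder. The second follows from a stopping time decomposition and needs no separation condition. The first argument also identifies the dimension whenever it is finite.
\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension of a measure controls how quickly the mass of a ball can fall as its radius shrinks. It is finite precisely for doubling measures \cite{FH}, and self-similar measures often fail to be doubling; see \cite{Yung}. Following the work of L\"u and Xi \cite{LuXi} on sets, Hare, Hare and Troscheit \cite{HHT} introduced the quasi-Assouad dimension of a measure, which disregards subexponential losses and is finite for many overlapping examples.

The purpose of this note is to simplify the proofs of the two main theorems of \cite{HHT}. The first assumes the asymptotic gap weak separation condition (AGWSC), a subexponential relaxation of the weak separation condition of Lau and Ngai \cite{LauNgai}. All terms are defined in the sections below.

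\begin{theorema*}
Let $\mu$ be a self-similar measure with support $[0,1]$ that satisfies the AGWSC. The following are equivalent.
\begin{enumerate}
\item[(i)] $\dimqa\mu<\infty$.
\item[(ii)] $\mu$ is quasi-doubling.
\item[(iii)] For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\mu(B(x,2t))\leq C_\varepsilon t^{-\varepsilon}\mu(B(x,t))$ for all $x\in[0,1]$ and $0<t<1$.
\item[(iv)] $\mu$ is quasi-net doubling.
\end{enumerate}
When they hold, $\dimqa\mu$ is the upper Minkowski dimension of $\mu$.
\end{theorema*}

This contains Theorem A, Theorem 4.4 and Corollaries 4.5 and 4.6 of \cite{HHT} (numbering refers to the 2018 arXiv version). There, (iii) is shown to be sufficient only under the weak separation condition, and the dimension is bounded but not identified.

The difficulty is to deduce (i). The original proof follows a net interval and its neighbours through successive levels, with cases according to their lengths and to which of them is heaviest. We look only to the right of a point $x$. If no cylinder of the appropriate level begins in $(x,x+R)$, then every cylinder meeting this interval contains $x$, and self-similarity gives the required estimate at once. If one begins at $y\in(x,x+R)$, then separation makes the same observation applicable to both $(y,y+R)$ and $(x,y)$, and the two estimates multiply. Net intervals appear only because (iv) is phrased in terms of them.

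\begin{theoremb*}
Let $\mu$ be a generalized regular self-similar measure with support $[0,1]$. Then
\[
\dimqa\mu=\udim\mu(0)=\udim\mu(1)=\max_{x\in[0,1]}\udim\mu(x).
\]
\end{theoremb*}

This contains Theorem B and Theorem 5.8 of \cite{HHT}, which assume separation as well. Their proof first establishes, by induction, that adjacent net intervals have comparable weights, and then uses separation to pass to balls. We replace both steps by one inequality for balls, Lemma \ref{lem:exit}.

Several ingredients have precedents. Estimating $\mu$ by the total weight of the cylinders over a point is standard for measures of finite type \cite{Feng,HHM,HHS} and is basic to \cite{HHT}. The intermediate scale $y-x$ plays the part of the auxiliary level in Case 2 of the proof of \cite[Theorem 4.4]{HHT}, and our treatment of (iv) borrows from that proof the observation that a short net interval is not subdivided. Lemma \ref{lem:exit} is a closed form, for balls, of the inductive comparisons of adjacent net intervals in the same four papers. No result from these papers is used in proving Theorems A and B.

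Section \ref{sect:basic} fixes notation, and Section \ref{sect:IFS} contains the elementary estimates on cylinders. Theorem A is proved in Section \ref{sect:finite} and Theorem B in Section \ref{sect:regular}. We end with an application to a question from \cite{HHT} about weakly comparable measures.

\section{Basic properties of the quasi-Assouad dimension}\label{sect:basic}

Throughout, $\mu$ is a Borel probability measure with support $[0,1]$, and balls are closed.

\begin{definition}
For $\delta>0$, let $H(\delta)$ be the infimum of those $s$ for which there are $C_1,C_2>0$ with
\[
\mu(B(x,R))\leq C_2(R/r)^s\mu(B(x,r))\quad\text{whenever } x\in[0,1] \text{ and } 0<r\leq R^{1+\delta}\leq R\leq C_1.
\]
The \textbf{quasi-Assouad dimension} is $\dimqa\mu=\lim_{\delta\to0}H(\delta)=\sup_{\delta>0}H(\delta)$.
\end{definition}

Put $M(t)=\inf_{x\in[0,1]}\mu(B(x,t))$, which is positive by compactness. The \textbf{upper local dimension} at $x$ and the \textbf{upper Minkowski dimension} of $\mu$ (see \cite{FFK}) are, respectively,
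\[
\udim\mu(x)=\limsup_{t\to0}\frac{\log\mu(B(x,t))}{\log t}\qquad\text{and}\qquad
D=\limsup_{t\to0}\frac{\log M(t)}{\log t}.
\]
Holding $R$ fixed in the definition of $H(\delta)$ shows that $D\leq H(\delta)$. Hence
\begin{equation}\label{eq:lower}
\udim\mu(x)\leq D\leq\dimqa\mu\qquad\text{for all }x\in[0,1],
\end{equation}
and only upper bounds on $\dimqa\mu$ will need proof.

For $0<t\leq 1$, we write $X\lesssim_t Y$ if for each $\varepsilon>0$ we have $X\leq C_\varepsilon t^{-\varepsilon}Y$, with $C_\varepsilon$ independent of the points, radii and levels involved. A bounded number of such inequalities can be chained, and $\lesssim_t$ implies $\lesssim_r$ when $r\leq t$.

In this notation (iii) reads $\mu(B(x,2t))\lesssim_t\mu(B(x,t))$. Since $M>0$, only small $t$ matter. By iteration, the condition is unchanged if $2$ is replaced by any other constant greater than $1$. Applied at the midpoint of an interval, it gives
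\begin{equation}\label{eq:interval}
\mu(B(x,2t))\lesssim_t\mu(J)\quad\text{for intervals }J\subseteq B(x,t)\cap[0,1]\text{ of length at least }t/2.
\end{equation}

\begin{lemma}\label{lem:criterion}
If $\mu(B(x,R))\lesssim_r(R/r)^s\mu(B(x,r))$ for all $x\in[0,1]$ and all sufficiently small $r\leq R$, then $\dimqa\mu\leq s$.
\end{lemma}

\begin{proof}
When $r\leq R^{1+\delta}$ we have $r^{-\varepsilon}\leq(R/r)^{\varepsilon(1+\delta)/\delta}$. Letting $\varepsilon\to0$ gives $H(\delta)\leq s$.
\end{proof}

\section{Self-similar iterated function systems}\label{sect:IFS}

\subsection{Cylinders and their weights}

From now on $\mu=\sum_jp_j\,\mu\circ S_j^{-1}$, where $S_j(x)=r_jx+d_j$ for $j=0,\dots,m-1$, with $0<r_j<1$, $p_j>0$ and $\sum_jp_j=1$. The attractor is $[0,1]$, and we label the maps so that $S_0(0)=0$ and $S_{m-1}(1)=1$.

For a finite word $u$, let $S_u$ be the corresponding composition and $r_u$, $p_u$ the corresponding products, and let $u^-$ be $u$ without its last letter. Put $\lambda=\min_jr_j$. Let $\Lambda_0$ consist of the empty word, and let
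\[
\Lambda_n=\{u: r_u\leq\lambda^n<r_{u^-}\}\qquad(n\geq1).
\]
The intervals $I_u=S_u[0,1]$, $u\in\Lambda_n$, are the \emph{cylinders of level $n$}. Their lengths lie in $(\lambda^{n+1},\lambda^n]$. The \emph{children} of $u\in\Lambda_n$ are its extensions in $\Lambda_{n+1}$. Their cylinders have union $I_u$ and their weights sum to $p_u$. Moreover, the measure $\mu_u=p_u\,\mu\circ S_u^{-1}$ is the sum of $\mu_v$ over the children $v$ of $u$. In particular, $\mu=\sum_{u\in\Lambda_n}\mu_u$.

Every point of $[0,1]$ lies in $S_u[0,1]$ for some word $u$ with $k$ letters, so $M(\max_jr_j^k)\geq\min_jp_j^k$. Thus $D<\infty$. For $x\in[0,1]$ define
\[
P_n(x)=\sum_{u\in\Lambda_n,\ x\in I_u}p_u.
\]

\begin{lemma}\label{lem:weights}
Let $x\in[0,1]$ and $n\geq0$.
\begin{enumerate}
\item[(a)] If every level $n$ cylinder that meets a Borel set $J$ contains $x$, then $\mu(J)\leq P_n(x)$.
\item[(b)] $\mu(B(x,r))\geq P_n(x)M(r/\lambda^n)$ for all $r>0$. In particular, $\mu(B(x,\lambda^n))\geq P_n(x)$.
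\item[(c)] There is $\gamma\in(0,1)$, independent of $n$, such that $\mu(B(e,\gamma\lambda^n))\leq P_n(e)$ for $e\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $\mu=\sum_{u\in\Lambda_n}\mu_u$. Part (a) holds because $\mu_u$ has mass $p_u$ and support $I_u$. For (b), if $x\in I_u$ then
\[
\mu_u(B(x,r))=p_u\,\mu(B(S_u^{-1}(x),r/r_u))\geq p_uM(r/\lambda^n).
\]
For (c), let $b$ be the least positive value of $S_j(0)$. If $u\in\Lambda_n$ and $0\notin I_u$, write $u=vjw$, where $j$ is the first letter with $S_j(0)>0$. Then $S_u(0)\geq r_vS_j(0)>b\lambda^{n+1}$. So (a) applies to $B(0,b\lambda^{n+1})$. The case $e=1$ is symmetric.
\end{proof}

\subsection{The separation condition}

\begin{definition}
The system satisfies the \textbf{asymptotic gap weak separation condition} if there is a non-increasing sequence $0<f(n)<\lambda$, with $(\log f(n))/n\to0$, such that distinct left endpoints of level $n$ cylinders are at least
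\[
g_n=f(n)\lambda^n
\]
apart, and the same is true of distinct right endpoints.\footnote{In \cite[Definition 3.5]{HHT} both inequalities are written under the proviso that the left endpoints differ; the symmetric form is the one applied in Section 4 of that paper. Our proof that (i), (ii) and (iii) are equivalent uses only left endpoints, for which the two wordings agree.}
\end{definition}

The weak separation condition, as formulated in \cite[Definition 3.3]{HHT}, is the case of constant $f$.

Assume the AGWSC. Let $E_n$ consist of the left endpoints of the level $n$ cylinders together with the point $1$. Then $E_n\subseteq E_{n+1}$. Distinct points of $E_n$ are at least $g_n$ apart, since cylinders are longer than $g_n$. For $0<t\leq g_1$, let $n(t)$ be the largest $n$ with $g_n\geq t$, and put $E(t)=E_{n(t)}$. Thus
\begin{equation}\label{eq:sep}
\text{distinct points of $E(t)$ are at least $t$ apart, and $E(t)\subseteq E(t')$ for $t'\leq t$.}
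\end{equation}
With $n=n(t)$ we have $g_{n+1}<t\leq\lambda^n$, so
\[
\lambda^n/t<1/(\lambda f(n+1))\leq C_\varepsilon\lambda^{-\varepsilon n}\leq C_\varepsilon t^{-\varepsilon}.
\]
If $s>D$, then $M(\tau)\geq c\tau^s$ for some $c>0$ and all $\tau\leq1$. Lemma \ref{lem:weights}(b) therefore gives
\begin{equation}\label{eq:zoom}
P_{n(t)}(x)\lesssim_t(t/r)^s\mu(B(x,r))\qquad\text{for }x\in[0,1],\ 0<r\leq t\leq g_1,\ s>D.
\end{equation}

\section{Measures with finite quasi-Assouad dimension}\label{sect:finite}

In this section $\mu$ satisfies the AGWSC, and (i)--(iv) are the conditions of Theorem A.

\subsection{Quasi-doubling}

\begin{definition}
The measure $\mu$ is \textbf{quasi-doubling} if $\mu(B(x,2t))\lesssim_t\mu(B(x,G(t)t))$ for $x\in[0,1]$ and $0<t<1$, whenever $G$ is a positive, non-decreasing function with $\log G(t)/\log t\to0$ as $t\to0$. The constants may depend on $G$.
\end{definition}

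\begin{theorem}\label{thm:main}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent, and they imply $\dimqa\mu=D$.
\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{lem:free}
Assume {\rm(iii)} and let $s>D$. If $a\in[0,1]$, $t\leq g_1$ and the open interval $(a,a+t)$ misses $E(t)$, then
\[
\mu(B(a,2t))\lesssim_t(t/r)^s\mu(B(a,r))\qquad\text{for }0<r\leq t.
\]
\end{lemma}

\begin{proof}
Let $n=n(t)$. By \eqref{eq:zoom} it suffices to show that $\mu(B(a,2t))\lesssim_tP_n(a)$. For $a=1$ this follows from (iii) and Lemma \ref{lem:weights}(c), as $t\leq\lambda^n$. For $a<1$, the interval $J=(a,a+t)$ lies in $[0,1]$ because $1\in E(t)$. A level $n$ cylinder that meets $J$ does not begin in $J$, so it contains $a$. Hence $\mu(B(a,2t))\lesssim_t\mu(J)\leq P_n(a)$ by \eqref{eq:interval} and Lemma \ref{lem:weights}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
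Assume (iii) and fix $s>D$. We claim that
\begin{equation}\label{eq:goal}
\mu(B(x,R))\lesssim_r(R/r)^s\mu(B(x,r))\qquad\text{for }x\in[0,1],\ 0<r\leq R\leq g_1.
\end{equation}
If $(x,x+R)$ misses $E(R)$, this follows from Lemma \ref{lem:free}. Otherwise there is a point $y=x+\rho\in E(R)$ with $0<\rho<R$. By \eqref{eq:sep} we also have $y\in E(\rho)$, and
\[
(y,y+R)\text{ misses }E(R),\qquad (x,x+\rho)\text{ misses }E(\rho).
\]
If $\rho\geq r$, apply the lemma at $y$ and then at $x$:
\begin{align*}
\mu(B(x,R))\leq\mu(B(y,2R))&\lesssim_r(R/\rho)^s\mu(B(y,\rho))\\
&\leq(R/\rho)^s\mu(B(x,2\rho))\lesssim_r(R/\rho)^s(\rho/r)^s\mu(B(x,r)).
\end{align*}
If $\rho<r$, the lemma at $y$ gives $\mu(B(y,2R))\lesssim_r(R/r)^s\mu(B(y,r))$, and (iii) gives $\mu(B(y,r))\leq\mu(B(x,2r))\lesssim_r\mu(B(x,r))$. This proves \eqref{eq:goal}. By Lemma \ref{lem:criterion} and \eqref{eq:lower}, $\dimqa\mu=D<\infty$.

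Next assume (i), and let $s>\dimqa\mu$ and $\delta>0$. By definition, for small $t$,
\begin{equation}\label{eq:easy}
\mu(B(x,t))\leq C\,t^{-\delta s}\mu(B(x,t^{1+\delta})).
\end{equation}
Since $(2t)^{1+\delta}\leq G(t)t$ for small $t$, and $\delta$ is arbitrary, (ii) follows. (The remaining values of $t$ affect only the constant, as $M>0$.) Finally, (iii) is the case $G=1$ of (ii).
\end{proof}

\subsection{Quasi-net doubling}

It remains to add (iv) to the list. The endpoints of the level $n$ cylinders divide $[0,1]$ into closed intervals of length at most $\lambda^n$, the \emph{net intervals of level $n$}. For such an interval $\Delta$, let $\Delta^L$ be the union of the two net intervals of level $n$ immediately to its left, or of as many as exist. Define $\Delta^R$ similarly on the right.

Among any three endpoints, two are left endpoints or two are right endpoints. So two adjacent net intervals have total length at least $g_n$. The first and last net intervals also have length at least $g_n$, since $E_n$ and its analogue for right endpoints are $g_n$-separated. Thus $\Delta^L$ and $\Delta^R$ have length at least $g_n$ whenever they are non-empty.

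\begin{definition}
The measure $\mu$ is \textbf{quasi-net doubling} if for each $q>1$ there is $C$ such that
\[
C^{-1}q^{-n}\mu(\Delta^*)\leq\mu(\Delta)\leq Cq^n\mu(\Delta^*)
\]
whenever $\Delta$ is a level $n$ net interval of length $|\Delta|\geq g_{n+1}$ and $\Delta^*\in\{\Delta^L,\Delta^R\}$ is non-empty.
\end{definition}

\begin{proposition}
Condition {\rm(i)} implies {\rm(iv)}, and {\rm(iv)} implies {\rm(iii)}.
\end{proposition}

\begin{proof}
Assume (i). If $z$ is the midpoint of one of $\Delta,\Delta^*$, then that interval contains $B(z,g_{n+1}/2)$ and the other lies in $B(z,3\lambda^n)$. For large $n$ we have $(3\lambda^n)^{1+\delta}\leq g_{n+1}/2$, so \eqref{eq:easy} with $\lambda^{-\delta s}=q$ gives both inequalities. The finitely many other levels affect only $C$.

Assume (iv). Let $x\in[0,1]$, $t\leq g_1/6$ and $n=n(6t)$. Let $\Delta$ be a longest level $n$ net interval meeting $B(x,t)$, and put $\eta=\min(|\Delta|,g_n)$. Either $\Delta\supseteq B(x,t)\cap[0,1]$, or the ball meets two adjacent net intervals and $|\Delta|\geq g_n/2\geq3t$. In both cases $\eta\geq t$, and $B(x,2t)\cap[0,1]$ lies within distance $\eta$ of $\Delta$.

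Let $k\geq n$ be least with $|\Delta|\geq g_{k+1}$. For $n<j\leq k$ we have $|\Delta|<g_j$, so $\Delta$ is not subdivided at level $j$. Thus $\Delta$ is a net interval of level $k$, and $g_k\geq\eta$. It follows that, at level $k$, the set $\Delta^L\cup\Delta\cup\Delta^R$ covers $B(x,2t)\cap[0,1]$. As $\lambda^k\geq g_k\geq t$, condition (iv) gives $\mu(B(x,2t))\lesssim_t\mu(\Delta)$.

Choose $z\in\Delta\cap B(x,t)$. Every level $n$ cylinder meeting the interior of $\Delta$ contains $z$, and $\mu$ has no atoms.\footnote{Otherwise each $S_j^{-1}$ would permute the finitely many atoms of maximal mass. The $S_j$ would then share a fixed point, and the attractor would be that point.} By Lemma \ref{lem:weights}(a) and \eqref{eq:zoom},
\[
\mu(B(x,2t))\lesssim_t\mu(\Delta)\leq P_n(z)\lesssim_t\mu(B(z,t/2))\leq\mu(B(x,3t/2)).
\]
This is (iii) with ratio $4/3$ in place of $2$, which is equivalent.
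\end{proof}

The proof of Theorem A is complete.

\section{Dimensions of generalized regular and weakly comparable measures}\label{sect:regular}

\subsection{Generalized regular measures}

No separation is assumed in this subsection. Let $X$ be the dense set of points of $[0,1]$ that are not endpoints of any cylinder, and put
\[
\Gamma_n=P_n(0)+P_n(1),\qquad Q_n=\sup_{N\geq0,\ x\in X}\frac{P_N(x)}{P_{N+n}(x)}.
\]
For $x\in X$, the number $P_N(x)$ is the weight that \cite{HHT} assigns to the level $N$ net interval containing $x$. Omitting $N=0$ would change $Q_n$ by at most a bounded factor, since $P_1$ is bounded below and $P_{n+1}\leq P_n$.

In \cite[Definition 5.4]{HHT}, a measure is called \textbf{generalized regular} if $q^{-n}Q_n\sup_\Delta\Gamma_{\Delta,n}\to0$ for all $q>1$. Here $\Gamma_{\Delta,n}$ is a weight attached to each net interval $\Delta$, and it equals $\Gamma_n$ for $\Delta=[0,1]$. We use only that instance, namely
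\begin{equation}\label{eq:regular}
Q_n\Gamma_n\leq C_q\,q^n\qquad\text{for all }q>1,\ n\geq0.
\end{equation}

\begin{lemma}\label{lem:exit}
With $\gamma$ as in Lemma \ref{lem:weights}, for all $x\in[0,1]$ and $N\geq0$,
\[
\mu(B(x,\gamma\lambda^{N+2}))\leq\sum_{k=0}^NP_k(x)\,\Gamma_{N-k}.
\]
\end{lemma}

\begin{proof}
Start from the empty word, and keep replacing each word whose cylinder contains $x$ by its children, stopping at level $N$. This writes $\mu$ as a sum of measures $\mu_v$ of two kinds. Those with $v\in\Lambda_N$ and $x\in I_v$ have total mass $P_N(x)\leq P_N(x)\Gamma_0$.

In every other term, $x\notin I_v$ and $v$ is a child of some $u\in\Lambda_k$ with $k<N$ and $x\in I_u$. For a given $k$, these $v$ have total weight at most $P_k(x)$. Since $r_v>\lambda^{k+2}$, the ball $S_v^{-1}B(x,\gamma\lambda^{N+2})$ has radius less than $\gamma\lambda^{N-k}$, and its centre is outside $[0,1]$. By Lemma \ref{lem:weights}(c), its $\mu$-measure is at most $\Gamma_{N-k}$. Summing proves the lemma.
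\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $e\in\{0,1\}$ and $s>s'>\udim\mu(e)$. By Lemma \ref{lem:weights}(c), $\Gamma_j\geq\mu(B(e,\gamma\lambda^j))\geq c\lambda^{js'}$ for all $j$ and some $c>0$. Hence \eqref{eq:regular} gives $Q_j\leq C\lambda^{-js}$.

Let $x\in X$ and $0<r\leq R\leq\gamma\lambda^2$. Choose $n\geq N\geq0$ with $\gamma\lambda^{N+3}<R\leq\gamma\lambda^{N+2}$ and $\lambda^n\leq r<\lambda^{n-1}$. By Lemma \ref{lem:exit}, \eqref{eq:regular} and Lemma \ref{lem:weights}(b),
\[
\mu(B(x,R))\leq P_N(x)\sum_{j=0}^NQ_j\Gamma_j\lesssim_RP_N(x)\leq Q_{n-N}P_n(x)\leq C'(R/r)^s\mu(B(x,r)).
\]
For arbitrary $x\in[0,1]$, apply this with radii $2R$ and $r/2$ at a point of $X$ within $r/2$ of $x$. Lemma \ref{lem:criterion} now gives $\dimqa\mu\leq\udim\mu(e)$, and \eqref{eq:lower} gives all the stated equalities.
\end{proof}

\begin{corollary}
Suppose the maps $S_j$ are distinct and have common ratio $\lambda$, and that $\mu$ is regular, meaning $p_0=p_{m-1}=\min_jp_j$. Then
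\[
\dimqa\mu=\max_x\udim\mu(x)=\log p_0/\log\lambda.
\]
This applies to the unbiased Bernoulli convolution for every $\lambda\in[1/2,1)$.
\end{corollary}

\begin{proof}
Here $P_n(0)=P_n(1)=p_0^n$. Also $P_{N+1}(x)\geq p_0P_N(x)$, because each word whose cylinder contains $x$ has a child whose cylinder contains $x$. So $Q_n\Gamma_n\leq2$ and \eqref{eq:regular} holds. Parts (b) and (c) of Lemma \ref{lem:weights} give $\udim\mu(0)=\log p_0/\log\lambda$.
\end{proof}

\subsection{Weakly comparable measures}

This last subsection is not needed for Theorems A and B. A measure is \emph{weakly comparable} if, for each $q>1$, the weights of adjacent level $n$ net intervals agree to within a factor $C_qq^n$. Under the AGWSC such measures have finite quasi-Assouad dimension \cite[Proposition 5.2]{HHT}, and it is asked in \cite{HHT} whether that dimension is always the largest upper local dimension. In this setting the answer is yes. The selection of record scales in the proof is a familiar device, as in Pliss's lemma.

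\begin{proposition}
If $\mu$ satisfies the AGWSC and $\dimqa\mu<\infty$, then $\dimqa\mu=\max_x\udim\mu(x)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:lower}, it suffices to find $x$ with $\udim\mu(x)\geq D$. Put $s_i=D-1/i$. The positive sequence $(M(\lambda^n)\lambda^{-ns_i})_n$ has lower limit $0$, so at some $n_i\geq i$ it is smaller than at all earlier indices. Choose $x_i$ with $\mu(B(x_i,\lambda^{n_i}))\leq2M(\lambda^{n_i})$. By Lemma \ref{lem:weights}(b),
\[
P_k(x_i)\leq2M(\lambda^{n_i})/M(\lambda^{n_i-k})\leq2\lambda^{ks_i}\qquad(k\leq n_i).
\]
After passing to a subsequence, and reflecting $[0,1]$ if necessary, we may assume that $x_i\to x<1$ and $x_i\geq x$.

The points $y_k=\min(E_k\cap(x,1])$ decrease to $x$, so $y_{k+1}<y_k$ for infinitely many $k$. For these $k$ we have $y_k-x>y_k-y_{k+1}\geq g_{k+1}$. Hence every level $k$ cylinder meeting $J=(x+g_{k+1}/2,\,x+g_{k+1})$ contains $[x,x+g_{k+1}/2]$, and so contains $x_i$ for all large $i$. Lemma \ref{lem:weights}(a) gives $\mu(J)\leq2\lambda^{kD}$, and \eqref{eq:interval} gives $\mu(B(x,g_{k+1}))\lesssim_{g_{k+1}}\lambda^{kD}$. Since $\log g_{k+1}/(k\log\lambda)\to1$, we conclude that $\udim\mu(x)\geq D$.
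\end{proof}

\end{document}
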